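\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sure}{\mathrm{SURE}}
\newcommand{\se}{\mathrm{SE}}
\newcommand{\rss}{\mathrm{RSS}}
\newcommand{\risk}{\mathrm{Risk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{\bf Asymptotic normality of SURE for the Lasso\\ with an arbitrary design matrix}
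\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The support size of a Lasso solution estimates the degrees of freedom without bias for every design, and so yields Stein's unbiased risk estimate (SURE). We determine the distribution of the error of this estimate. Under Gaussian noise, the difference between SURE and the realized squared error, divided by an explicit function of the data, is within $C/\sqrt n$ of the standard normal law in Kolmogorov distance. The constant is absolute, the rate is optimal, and nothing is assumed about the design, the signal or the fixed regularization parameter. Hence a single Lasso fit gives asymptotically exact confidence intervals for its own error and confidence balls for the mean, as Stein suggested in 1981. The same holds for all polyhedral penalties. It fails for general convex penalties: Stein's interval can have coverage arbitrarily close to zero. We restore the theorem for every convex penalty, and for every Lipschitz estimator, by replacing the divergence with a randomized count that has the same conditional mean. The proofs use a form of Stein's lemma in which test functions may depend on the support size.
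\end{abstract}
\paragraph{Keywords:} Lasso, degrees of freedom, SURE, Berry--Esseen bound, confidence sets.
\paragraph{AMS classification code:} Primary 62J07, secondary 60F05, 62G15.

\section{Introduction}

\subsection{Problem statement}
We observe
\[
y=\mu+\varepsilon\in\R^n,\qquad \varepsilon\sim\mathcal N(0,\sigma^2\Id).
\]
Given an $n\times p$ matrix $A$ and $\lambda>0$, the Lasso response is $\hmu(y)=A\widehat x$, where $\widehat x$ is any solution of
\begin{equation}\label{lasso}
\min_{x\in\R^p}\ \tfrac12\|y-Ax\|^2+\lambda\|x\|_1 .
\end{equation}
Here $\|\cdot\|$ is the Euclidean norm, or the operator norm of a matrix. The mean $\mu$ need not lie in the range of $A$. We write
\[
\se=\|\hmu-\mu\|^2,\qquad \risk=\E\,\se,\qquad \rss=\|y-\hmu\|^2,\qquad df=\sigma^{-2}\,\E\ip{\varepsilon}{\hmu}.
\]

Let $I^*$ be the support of a solution of \eqref{lasso} whose active columns are linearly independent. Dossal, Kachour, Fadili, Peyr\'e and Chesneau \cite[Theorem 1]{dossal} proved that, for every $A$ and almost every $y$, the Jacobian of $\hmu$ is the orthogonal projector onto the span of these columns. See also \cite{zou} for $A$ of full column rank, and the independent work \cite{tt}. Stein's lemma then gives $df=\E|I^*|$, and
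\begin{equation}\label{sure}
\sure=\rss-n\sigma^2+2\sigma^2|I^*|
\end{equation}
is unbiased for the risk. To assess its reliability, \cite[Theorem 2]{dossal} shows that $\E(\sure-\se)^2=\E V$, where
\begin{equation}\label{V}
V=4\sigma^2\,\rss+4\sigma^4|I^*|-2n\sigma^4 .
\end{equation}

Two moments do not give a calibrated error bar. Stein \cite{stein} already suggested treating the error of his estimate as approximately normal, in order to build confidence sets around an arbitrary estimator. The question is whether this is justified for the Lasso with a general design. The difficulty is that $|I^*|$ is a discontinuous function of $y$, and the events that the different variables are selected can be strongly dependent.

\subsection{Contributions and related work}
We show that $(\sure-\se)/\sqrt V$ is standard normal up to an error $C/\sqrt n$, uniformly over all $(A,\mu,\lambda,\sigma,p)$. This is so even though neither $\sure$ nor $\se$ need be approximately normal. We also prove that the part of the error which depends on the fit is normal at its own, possibly much smaller, scale.

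We then treat other estimators. For polyhedral penalties the theorem holds unchanged. For smooth convex penalties Stein's proposal can fail completely. A randomized version of the degrees of freedom repairs it for all Lipschitz estimators, at the same rate.

To our knowledge, normal limits for the error of SURE were previously available for linear estimators and orthogonal designs \cite{bd,gw}, and in regimes where the nonlinear part of the estimator contributes negligibly \cite{bz1,bz2}. Section~\ref{prior} gives a detailed comparison.

\subsection{Overview of the paper}
Section~\ref{main} states the results. Section~\ref{prior} relates them to earlier work and contains the counterexample. Section~\ref{examples} works out three examples. The remaining proofs are in Section~\ref{proofs}, and Section~\ref{discussion} discusses limitations.

\section{Main results}\label{main}
Throughout, $\Phi$ is the standard normal distribution function and $q_\beta=\Phi^{-1}(\beta)$. The letter $C$ denotes absolute constants, which may change from line to line. The square root of a negative variance estimate is read as $0$. The proof shows that the numerator of the studentized ratio is then negative, and the ratio is read as $-\infty$.

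\subsection{The law of the SURE error for the Lasso}
\begin{theo}\label{th:lasso}
For all $n,p\ge1$, $A\in\R^{n\times p}$, $\mu\in\R^n$, $\lambda>0$ and $\sigma>0$,
\[
\sup_{x\in\R}\left|\Pb\left(\frac{\sure-\se}{\sqrt V}\le x\right)-\Phi(x)\right|\le\frac{C}{\sqrt n}.
\]
\end{theo}

The order $n^{-1/2}$ cannot be improved (Section~\ref{examples}). The following consequence is immediate.

\begin{cor}\label{cor:ci}
For $0<\alpha<1/2$, each of the two events
\[
|\se-\sure|\le q_{1-\alpha/2}\sqrt V,
\qquad
\mu\in\big\{u\in\R^n:\ \|u-\hmu\|^2\le\sure+q_{1-\alpha}\sqrt V\big\}
\]
has probability within $C/\sqrt n$ of $1-\alpha$, uniformly over $(A,\mu,\lambda,\sigma)$.
\end{cor}

We have $\E V=2n\sigma^4+4\sigma^2(\risk-\sigma^2df)$. The squared radius of the ball is therefore $\se+O_P(\sigma^2\sqrt n+\sigma\sqrt{\risk})$, so it adapts to the actual error of the fit. By a result of Li \cite{li}, a term of order $\sigma^2\sqrt n$ is unavoidable for balls that are valid for all $\mu$.

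When the model is well specified and leaves residual degrees of freedom, $\sigma$ can be estimated.

\begin{cor}\label{cor:cp}
Assume that $\mu$ lies in the range of $A$. Let $\rho$ be the rank of $A$, $\nu=n-\rho$, and $\Pi$ the orthogonal projector onto the range of $A$. Put $\widehat\sigma^2=\|y-\Pi y\|^2/\nu$ and
\begin{align*}
C_p&=\|\Pi y-\hmu\|^2+\widehat\sigma^2(2|I^*|-\rho),\\
\widehat V&=4\widehat\sigma^2\|\Pi y-\hmu\|^2+2\widehat\sigma^4(2|I^*|-\rho)+2\widehat\sigma^4(2|I^*|-\rho)^2/\nu .
\end{align*}
Along any sequence of problems with $\min(\rho,\nu)\to\infty$, the ratio $(C_p-\se)/\sqrt{\widehat V}$ converges in law to $\mathcal N(0,1)$.
\end{cor}

\subsection{Fluctuations around the degrees of freedom formula}
Set $Y=\sigma^{-2}\ip{\varepsilon}{\hmu-\mu}-|I^*|$. The formula $df=\E|I^*|$ says that $\E Y=0$, and
\[
\sure-\se=(\|\varepsilon\|^2-n\sigma^2)-2\sigma^2Y .
\]
For a sparse and accurate fit the first term dominates, but only $Y$ depends on $A$ and $\lambda$. The next theorem describes $Y$ with no reference to $n$.

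\begin{theo}\label{th:local}
For all $(A,\mu,\lambda,\sigma)$ such that $v_0=df+\risk/\sigma^2$ is positive,
\[
\sup_{x\in\R}\big|\Pb(Y\le x\sqrt{v_0})-\Phi(x)\big|\le\frac{C\log(ep)}{\sqrt{v_0}} .
\]
\end{theo}

\subsection{Convex penalties and Lipschitz estimators}
Now let $\hmu:\R^n\to\R^n$ be any Lipschitz estimator. Its Jacobian $J(y)$ exists almost everywhere, and $\sure=\rss-n\sigma^2+2\sigma^2\tr J$. Fix $\Lambda\ge1$ such that $y\mapsto y-2\hmu(y)$ is $\Lambda$-Lipschitz, and put $Q=(\Id-2J)/\Lambda$, so that $\|Q\|\le1$. Given $y$, draw an integer $D$ from the law defined by
\begin{equation}\label{D}
\E[e^{\theta D}\mid y]=\det(\cosh\theta\,\Id+\sinh\theta\,Q),\qquad\theta\in\R .
\end{equation}
Lemma~\ref{lem:alg} shows that this is a probability law, with mean $\tr Q$. Define
\[
\sure^*=\rss-\sigma^2\Lambda D,\qquad V^*=4\sigma^2\,\rss-2\sigma^4\Lambda D+(\Lambda^2-1)n\sigma^4 .
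\]
Then $\E[\sure^*\mid y]=\sure$.

\begin{theo}\label{th:general}
For every Lipschitz estimator and all $\mu$ and $\sigma$, the ratio $T=(\sure^*-\se)/\sqrt{V^*}$ satisfies
\[
\sup_{x\in\R}|\Pb(T\le x)-\Phi(x)|\le C/\sqrt n .
\]
\end{theo}

Suppose that $\lambda\|x\|_1$ in \eqref{lasso} is replaced by a proper convex penalty for which the minimum is attained. By Lemma~\ref{lem:convex}, we may take $\Lambda=1$, and $J$ is symmetric with eigenvalues in $[0,1]$. Then \eqref{D} says that $D=n-2K$, where
\begin{center}
$K$ is a sum of independent Bernoulli variables whose means are the eigenvalues of $J(y)$.
\end{center}
The statistics $\sure^*$ and $V^*$ are \eqref{sure} and \eqref{V} with $K$ in place of $|I^*|$. If the penalty is polyhedral, $J$ is a projector, so $K=\tr J$ and \emph{there is no randomization}. This covers the generalized and fused Lasso, trend filtering, SLOPE, the constrained Lasso and isotonic regression. In particular, Theorem~\ref{th:lasso} is a case of Theorem~\ref{th:general}.

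In general, randomization can be removed at the price of a factor two in the level.

\begin{cor}\label{cor:median}
Let $\widetilde T$ be $T$ with $D$ replaced by the smallest median of its conditional law given $y$. For every $x$, both $\Pb(\widetilde T>x)$ and $\Pb(\widetilde T<-x)$ are at most $2(1-\Phi(x))+C/\sqrt n$.
\end{cor}

For a convex penalty, this amounts to rounding $\tr J$ to an adjacent integer \cite{js}. Finally, the same construction gives an exact identity, and with it a bound that has explicit constants.

\begin{prop}\label{prop:exact}
If $\Lambda=1$, then for every $s>0$,
\[
\E\left[s^{D/2}\exp\left(-\frac{(s-1)\rss+(s^{-1}-1)\se}{2\sigma^2}\right)\right]=1 .
\]
Consequently, for fixed $s>1$ and $0<\alpha<1$, with probability at least $1-\alpha$,
\[
\se\le s\,\rss+\frac{s\sigma^2}{s-1}\Big((2\tr J-n)\log s+2\log\frac1\alpha\Big).
\]
\end{prop}

With $\alpha/M$ in place of $\alpha$, the bound holds simultaneously for $M$ estimators. It therefore remains valid after any data-driven choice of $\lambda$ on a fixed grid.

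\section{Relation to prior work}\label{prior}

\subsection*{Moment identities and confidence sets \cite{stein,dossal,bz1}}
Stein \cite{stein} showed under smoothness assumptions that $\E(\sure-\se)^2=\E V_S$, where
\begin{equation}\label{VS}
V_S=4\sigma^2\,\rss+4\sigma^4\tr(J^2)-2n\sigma^4 .
\end{equation}
For the Lasso, $V_S=V$ and this is the identity of \cite{dossal}. Bellec and Zhang \cite{bz1} extended it to all weakly differentiable estimators with square integrable gradient. Their formula also gives $\E Y^2=v_0$. Their confidence regions are calibrated on the fluctuation of $\|\varepsilon\|^2$ and treat $Y$ as a remainder. They are asymptotically exact when $v_0=o(n)$, a restriction that Theorem~\ref{th:lasso} removes.

Beran and D\"umbgen \cite{bd} and Genovese and Wasserman \cite{gw} obtained normal limits for risk estimates of coordinatewise shrinkage and thresholding rules in an orthonormal basis. They allow data-driven tuning, which Theorem~\ref{th:lasso} does not. Robins and van der Vaart \cite{rv} build adaptive balls around general estimators by sample splitting. For designs with independent Gaussian entries, Miolane and Montanari \cite{mm} proved that SURE is consistent uniformly over a range of $\lambda$.

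\subsection*{Normal approximation in Gaussian space \cite{np,chatterjee,bz2,gnp}}
The error of SURE has the form $\ip{z}{h(z)}-\divg h(z)$, with $z$ standard Gaussian. The usual bounds of Stein's method \cite{np,chatterjee} require derivatives of this variable, hence of $|I^*|$, and do not apply directly. Bellec and Zhang \cite{bz2} obtain normality when $h$ is close to a constant or affine map. For the projection of a centered Gaussian vector onto a convex cone, the exact formula of \cite{mt} has led to central limit theorems for the face dimension \cite{gnp,kabluchko}. That formula depends on homogeneity, which is lost for a general signal and a fixed $\lambda$.

Our proof combines classical tools. These are the Piola identity \cite[Section 8.1.4]{evans}, the representation of a contraction as an average of orthogonal matrices along rank-one directions \cite{dacorogna}, and Stein's method with a recursive smoothing argument \cite{bolthausen,cgs}. Bernoulli sums with generating function $\det(\Id-J+sJ)$ are familiar from determinantal processes \cite{hkpv}. Proposition~\ref{prop:exact} is an instance of the Gaussian change of variables formula \cite{uz}. The new step is to use the Piola identity to admit test functions of the degrees of freedom in Stein's lemma (Lemmas~\ref{lem:piola} and~\ref{lem:kernel}).

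\subsection*{Stein's proposal for general convex penalties \cite{stein}}
It is natural to expect that $(\sure-\se)/\sqrt{V_S}$ is asymptotically normal for every convex penalty. This is false.

\begin{theo}\label{th:counter}
Let $x>0$ and $\eta>0$, and take $A=\Id$, $\mu=0$, $\sigma=1$. There are smooth, strongly convex penalties $R_n$ on $\R^n$ whose penalized least squares estimators satisfy
\[
\liminf_{n\to\infty}\Pb\big(V_S>0\ \text{ and }\ \se>\sure+x\sqrt{V_S}\big)\ge1-\eta .
\]
\end{theo}

\begin{proof}
We add oscillations of increasing amplitude to a linear estimator, and stop as soon as one of them makes SURE too small.

Let $Z_1,Z_2,\dots$ be independent standard normal variables. Choose $m$, and then $\gamma>0$ and $M$, so that the following event $\mathcal E$ has probability at least $1-\eta$: some $Z_j$ with $j\le m$ is below $-2x$, the first such $Z_j$ is below $-2x-\gamma$, and $\max_{j\le m}|Z_j|\le M$. Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-2x,\infty)$ and to $0$ on $(-\infty,-2x-\gamma]$. Put $a_j=b^{j-m}/8$, with $b\ge2$ chosen below. For scales $\delta_1,\dots,\delta_m$, define
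\[
W_j(y)=\sqrt{2/n}\sum_{i}\cos(y_i/\delta_j),\qquad \chi_j=\prod_{l<j}\chi(W_l),
\]
\[
\phi(y)=\tfrac14\|y\|^2-\sum_{j=1}^m a_j\delta_j^2\,\chi_j(y)\sum_i\cos(y_i/\delta_j).
\]
The function $\chi_j$ has bounded derivatives and does not depend on $\delta_j$. We can thus choose $\delta_1\le1/n$ and $\delta_j\le\delta_{j-1}/n$ successively, so small that
\[
\big\|\nabla\phi-\tfrac12y\big\|\le n^{-2},\qquad
\Big\|\nabla^2\phi-\tfrac12\Id-\sum_ja_j\chi_j\diag\big(\cos(y_i/\delta_j)\big)_i\Big\|\le n^{-2}
\]
for all $y$. Since $\sum_ja_j\le1/4$, the spectrum of $\nabla^2\phi$ lies in $[1/5,4/5]$ for $n\ge5$. Let $\phi^*$ be the convex conjugate of $\phi$. Then $R_n=\phi^*-\frac12\|\cdot\|^2$ is smooth and strongly convex, and its estimator is $\hmu=\nabla\phi$.

The formula $\E\cos(ty_i)=e^{-t^2/2}$ shows that $\cos(y_i/\delta_j)$ has mean $o(n^{-1/2})$, and that $\E[\cos(y_i/\delta_j)\cos(y_i/\delta_l)]\to\frac12 1_{j=l}$. By the central limit theorem, $(W_j)_{j\le m}$ converges in law to $(Z_j)_{j\le m}$. By the two estimates above and the law of large numbers,
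\[
\sure-\se=\sqrt{2n}\sum_ja_j\chi_jW_j+o_P(1),\qquad V_S=2n\sum_ja_j^2\chi_j^2+o_P(n).
\]
As $\chi_1=1$, the probability that $V_S>0$ tends to one, and $(\sure-\se)/\sqrt{V_S}$ converges in law to
\[
\sum_ja_j\chi_jZ_j\Big/\Big(\sum_ja_j^2\chi_j^2\Big)^{1/2},\qquad\text{now with }\chi_j=\prod_{l<j}\chi(Z_l).
\]
On $\mathcal E$, let $j^*$ be the first index with $Z_{j^*}<-2x$. Then $\chi_j=1_{j\le j^*}$, and the last ratio tends to $Z_{j^*}$ as $b\to\infty$, uniformly on $\mathcal E$. For $b$ large it is below $-x$ on $\mathcal E$. The portmanteau theorem completes the proof.
\end{proof}

The obstruction is that $\tr(J^2)$ need not concentrate. Drawing $K$ adds the conditional variance $4\sigma^4\tr(J-J^2)$, which replaces $\tr(J^2)$ by $\tr J$ in \eqref{VS}. For the Lasso these two traces already agree.

\section{Examples}\label{examples}
In this section $\sigma=1$, and $Z_1,Z_2$ are independent standard normal variables.

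\paragraph{The rate is optimal}
If $A=0$ and $\mu=0$, then $\sure-\se=\|\varepsilon\|^2-n$. The probability in Theorem~\ref{th:lasso} at $x=0$ equals $\Pb(\chi^2_n\le n)=\frac12+\frac{1+o(1)}{3\sqrt{\pi n}}$. The same limit arises for any design when $\mu=0$ and $\lambda\to\infty$.

\paragraph{Only the difference is normal}
Let $A$ consist of the single column $e_1$, and take $\mu=\sqrt n\,e_1$ and $\lambda=\sqrt n$. With probability tending to one, $\hmu=\max(\varepsilon_1,0)e_1$. Hence
\[
\Big(\frac{\se-n}{\sqrt n},\ \frac{\sure-n}{\sqrt n}\Big)\longrightarrow\big(-2\max(Z_1,0),\ 2\min(Z_1,0)+\sqrt2Z_2\big)
\]
in law. Neither limit is normal, so Theorem~\ref{th:lasso} has no analogue with the risk in place of $\se$. The difference of the limits is $2Z_1+\sqrt2Z_2\sim\mathcal N(0,6)$, and indeed $V/n\to6$ in probability. A calibration on $\|\varepsilon\|^2$ alone would use the variance $2$.

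\paragraph{The cost of randomization}
For $\hmu=cy$ with $0\le c\le1$, the count $K$ is binomial with parameters $(n,c)$. It adds $4nc(1-c)$ to the variance of the error. In general, when $\Lambda=1$ and $J$ is symmetric, the added variance is at most $n$. For a linear estimator this addition is unnecessary. Its purpose is to give one rule that is valid for all convex penalties.

\section{Proofs}\label{proofs}
By rescaling we assume $\sigma=1$, and we write $z=\varepsilon$. The Jacobian of a map $u$ is $\partial u=(\partial_ju_i)_{i,j}$. We often use the Gaussian Poincar\'e inequality $\var F(z)\le\E\|\nabla F(z)\|^2$. The first lemma is standard.

\begin{lem}\label{lem:convex}
Let $R$ be a proper convex function such that $\frac12\|y-Ax\|^2+R(x)$ has a minimizer $\widehat x$ for every $y$, and let $\hmu=A\widehat x$. Then $y\mapsto y-2\hmu(y)$ is $1$-Lipschitz. Almost everywhere, $J$ is symmetric with spectrum in $[0,1]$, and it is a projector if $R$ is polyhedral.
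\end{lem}

\begin{proof}
The response is the unique minimizer of $\frac12\|y-w\|^2+R_A(w)$, where $R_A(w)=\inf\{R(x):Ax=w\}$ is convex. Monotonicity of the subdifferential gives $\ip{y-y'}{\hmu-\hmu'}\ge\|\hmu-\hmu'\|^2$, which is the Lipschitz bound. Moreover, $\hmu$ is the gradient of $y\mapsto\max_w\{\ip yw-\frac12\|w\|^2-R_A(w)\}$. So $J$ is symmetric, and $\|\Id-2J\|\le1$.

If $R$ is polyhedral, so is $R_A$. Its domain is a finite union of relatively open polyhedra $F$ on which it is affine. On the set $\{y:\hmu(y)\in F\}$, the response is the projection of a fixed translate of $y$ onto the affine hull of $F$. Almost everywhere on this set, $J$ is therefore a projector.
\end{proof}

For an $n\times n$ matrix $Q$, let $M(\theta)=\cosh\theta\,\Id+\sinh\theta\,Q$. Define numbers $\pi_m$ and matrices $H_m$ by
\[
\det M(\theta)=\sum_{m\in\Z}\pi_me^{m\theta},\qquad \adj M(\theta)=\sum_{m\in\Z}H_me^{m\theta},
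\]
where $\adj$ is the adjugate. They are polynomials in the entries of $Q$, and vanish for $|m|>n$.

\begin{lem}\label{lem:alg}
If $\|Q\|\le1$, then $(\pi_m)$ is a probability distribution with mean $\tr Q$. For all functions $a,b:\Z\to\R$,
\begin{equation}\label{dom}
\Big\|\sum_ma(m)H_m-\sum_m\pi_mb(m)\,\Id\Big\|\le2\sum_m\pi_m\max_{|j|\le3}|a(m+j)-b(m)| .
\end{equation}
\end{lem}

\begin{proof}
The total mass and the mean are the value and the derivative of $\det M(\theta)$ at $0$. It remains to prove $\pi_m\ge0$ and \eqref{dom}.

In a singular value decomposition of $Q$, replace the singular values by independent random signs having these values as means. This gives a random orthogonal matrix $O$. Each sign enters $\cosh\theta\,\Id+\sinh\theta\,O$ through a rank-one term, so every minor is affine in each sign. Thus $\pi_m(Q)=\E\pi_m(O)$ and $H_m(Q)=\E H_m(O)$. By convexity of the norm, we may assume that $Q$ is orthogonal.

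In a suitable orthonormal basis, $Q$ is block diagonal, and each block $Q_c$ is $\pm1$ or a plane rotation. Let $M_c$ be the corresponding block of $M$. In the first case, $\det M_c=e^{\pm\theta}$ and $\adj M_c=1$. For a rotation by the angle $\vartheta$,
\[
\det M_c=\frac{1+\cos\vartheta}{2}e^{2\theta}+\frac{1-\cos\vartheta}{2}e^{-2\theta},\qquad
\adj M_c=e^\theta\,\frac{\Id+Q_c^\Tr}{2}+e^{-\theta}\,\frac{\Id-Q_c^\Tr}{2}.
\]
So $\det M_c=\E e^{\theta D_c}$ for integer variables with $|D_c|\le2$. Take them independent. Their sum $D$ has law $(\pi_m)$, which proves nonnegativity.

The matrix $\adj M$ is block diagonal, with blocks $\E[e^{\theta(D-D_c)}]\adj M_c$. Therefore
\[
\adj M(\theta)=\E\sum_{|j|\le3}e^{\theta(D+j)}B_j
\]
for random block diagonal matrices $B_j$. In each block, at most two of the $B_j$ are nonzero, they have norm at most $1$, and they sum to the identity. The matrix on the left of \eqref{dom} is $\E\sum_j(a(D+j)-b(D))B_j$, and the bound follows.
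\end{proof}

From now on, $h:\R^n\to\R^n$ is $1$-Lipschitz, and $\pi_m,H_m$ are evaluated at $Q=\partial h(z)$.

\begin{lem}\label{lem:piola}
Let $u:\R^n\to\R^n$ be locally Lipschitz, with $u$ and $\partial u$ of polynomial growth. For every $m\in\Z$,
\[
\E\ip{z}{H_mu(z)}=\E\tr\big(H_m\,\partial u(z)\big).
\]
\end{lem}

\begin{proof}
The matrix $M(\theta)$ is the Jacobian of $z\mapsto z\cosh\theta+h(z)\sinh\theta$. Replace $h$ by a mollification. The Piola identity, which states that the rows of the cofactor matrix of a Jacobian have zero divergence, gives $\divg(\adj(M)u)=\tr(\adj(M)\,\partial u)$. Gaussian integration by parts yields
\[
\E\ip z{\adj(M)u}=\E\tr(\adj(M)\,\partial u).
\]
The mollified Jacobians are bounded and converge almost everywhere, so this equality holds for $h$ itself. Now compare the coefficients of $e^{m\theta}$.
\end{proof}

Let $D$ have conditional law $(\pi_m)$ given $z$, and put
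\[
X=\ip z{h(z)}-D,\qquad v=n+\E\|h(z)\|^2,\qquad\tau=\sqrt v\ge\sqrt n .
\]
For a $C^1$ function $g$ with bounded derivative, put
\[
\omega(t)=\sup_{|u|\le4}|g'(t+u)-g'(t)|,\qquad g^\sharp(t)=\sup_{|u|\le4}|g'(t+u)| .
\]
The next two statements allow a Lipschitz perturbation $G$ of $X$. It will absorb the studentization.

\begin{lem}\label{lem:kernel}
Let $G:\R^n\to\R$ be $\kappa$-Lipschitz and $W=X+G(z)$. Then
\[
\Big|\E[Xg(W)]-\E\big[(n+\|h\|^2)g'(W)\big]\Big|
\le2\,\E\big[(n+2\|h\|^2+\|z\|^2)\,\omega(W)\big]+2\kappa\,\E\big[\|h\|\,g^\sharp(W)\big].
\]
In particular, $\E X=0$ and $\E X^2=v$.
\end{lem}

\begin{proof}
Let $S=\ip zh+G$, so that $W=S-D$. For a function $\psi$ on $\R$, write $\cH[\psi]=\sum_m\psi(S-m)H_m$. Set
\[
g_1(t)=\tfrac12\big(g(t+1)+g(t-1)\big),\qquad g_2(t)=\tfrac12\big(g(t+1)-g(t-1)\big).
\]
Comparing coefficients in $M\adj M=(\det M)\Id$ and in $\frac{d}{d\theta}\det M=\tr(M'\adj M)$ gives
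\[
\pi_m\Id=\tfrac{\Id+Q}2H_{m-1}+\tfrac{\Id-Q}2H_{m+1},\qquad
m\pi_m=\tr\Big(\tfrac{\Id+Q}2H_{m-1}-\tfrac{\Id-Q}2H_{m+1}\Big).
\]
Multiply by $g(S-m)$ and sum over $m$:
\[
\E[g(W)\mid z]\,\Id=\cH[g_1]-Q\cH[g_2],\qquad \E[Dg(W)\mid z]=\tr\big(Q\cH[g_1]-\cH[g_2]\big).
\]
It follows that
\[
\E[Xg(W)]=\E\big[\ip z{\cH[g_1]h}-\tr(\cH[g_1]Q)\big]+\E\big[\tr\cH[g_2]-\ip z{Q\cH[g_2]h}\big].
\]
Apply Lemma~\ref{lem:piola} to $u=g_1(S-m)h$ and sum over $m$. The first expectation on the right becomes $\E\ip{\nabla S}{\cH[g_1']h}$, where $\nabla S=h+Q^\Tr z+\nabla G$. We obtain the exact identity
\begin{equation}\label{exact}
\E[Xg(W)]=\E\Big[\ip h{\cH[g_1']h}+\tr\cH[g_2]+\ip z{Q\cH[g_1'-g_2]h}+\ip{\nabla G}{\cH[g_1']h}\Big].
\end{equation}
For $|j|\le3$, both $g_1'(t-j)$ and $g_2(t-j)$ are averages of values of $g'$ on $[t-4,t+4]$. By \eqref{dom} with $b(m)=g'(S-m)$, both $\cH[g_1']$ and $\cH[g_2]$ are within $2\E[\omega(W)\mid z]$ of $\E[g'(W)\mid z]\,\Id$ in operator norm. By \eqref{dom} with $b=0$, we also have $\|\cH[g_1']\|\le2\E[g^\sharp(W)\mid z]$. Insert these bounds in \eqref{exact} and use $2\|z\|\|h\|\le\|z\|^2+\|h\|^2$.

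For the last assertion, take $G=0$ with $g(t)=1$ and then $g(t)=t$.
\end{proof}

\begin{prop}\label{prop:be}
Let $G$ be $\kappa$-Lipschitz with $\E G(z)=0$ and $\kappa\le\tau$. For every $a\in\R$,
\[
\big|\Pb(X+G\le\tau a)-\Phi(a)\big|\le C\,e(a),\qquad\text{where}\quad e(a)=\frac1\tau\Big(1+\frac{\kappa}{1+|a|}\Big).
\]
\end{prop}

\begin{proof}
Let $W=X+G$ and let $\Delta(a)$ be the left-hand side. Then $\E G^2\le\kappa^2$ and $\E W^2\le4v$.

\emph{Step 1: test functions.} The function
\[
\Gamma_a(w)=\sqrt{2\pi}\,e^{w^2/2}\,\Phi(\min(w,a))\big(1-\Phi(\max(w,a))\big)
\]
solves $\Gamma_a'(w)-w\Gamma_a(w)=1_{w\le a}-\Phi(a)$ for $w\ne a$, and $|\Gamma_a|,|\Gamma_a'|\le1$ \cite[Lemmas 2.2 and 2.3]{cgs}. Moreover,
\begin{equation}\label{nonunif}
|\Gamma_a(w)|+|\Gamma_a'(w)|\le C\,\frac{1+|w|}{1+|a|}.
\end{equation}
This is clear for $|w|\ge|a|/2$. For $|w|<|a|/2$, it follows from $\Gamma_a(w)\le\sqrt{2\pi}e^{a^2/8}(1-\Phi(|a|))$ and the differential equation.

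Let $L\ge1$. Let $\Gamma$ and $\zeta$ be the averages of $\Gamma_b$ and of $w\mapsto1_{w\le b}$ over $b\in[a,a+L/\tau]$. Put $g(t)=\Gamma(t/\tau)/\tau$. Then $g$ is $C^1$, $|g'|\le1/v$, and
\begin{equation}\label{steineq}
vg'(t)-tg(t)=\zeta(t/\tau)-\E\zeta(Z),\qquad Z\sim\mathcal N(0,1).
\end{equation}
Since $\zeta$ is $(\tau/L)$-Lipschitz and is constant on each side of $[a,a+L/\tau]$, the equation for $\Gamma$ gives
\[
v\,\omega(t)\le\frac4L\,1\{\tau a-4\le t\le\tau a+L+4\}+\frac4\tau\Big(1+\frac{|t|}\tau\Big).
\]
The indicator has expectation at most $\Delta(a-5/\tau)+\Delta(a+(L+4)/\tau)+(L+9)/\tau$ at $t=W$. Therefore, with $C$ independent of $L$,
\begin{equation}\label{omega}
v\,\E\omega(W)\le\frac8L\sup_{|b-a|\le(L+5)/\tau}\Delta(b)+\frac C\tau .
\end{equation}

\emph{Step 2: the error terms.} Fix $L=64$. Then \eqref{nonunif} holds for $\Gamma$, with another absolute constant. By \eqref{steineq},
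\[
\E\zeta(W/\tau)-\E\zeta(Z)=\E\big[(v-n-\|h\|^2)g'(W)\big]+\Big(\E\big[(n+\|h\|^2)g'(W)\big]-\E[Xg(W)]\Big)-\E[Gg(W)].
\]
The Poincar\'e inequality gives $\var\|h\|^2\le4v$, so the first term is at most $2/\tau$ in absolute value. By \eqref{nonunif} and the Cauchy--Schwarz inequality,
\[
|\E[Gg(W)]|+2\kappa\,\E\big[\|h\|g^\sharp(W)\big]\le\frac{C\kappa}{\tau(1+|a|)} .
\]
The variable $\Xi=n+2\|h\|^2+\|z\|^2$ has mean $2v$, and $\E|\Xi-2v|\le6\tau$. Since $\omega\le2/v$,
\[
2\,\E[\Xi\,\omega(W)]\le4v\,\E\omega(W)+24/\tau .
\]
Lemma~\ref{lem:kernel} and \eqref{omega} now give
\[
|\E\zeta(W/\tau)-\E\zeta(Z)|\le\tfrac12\sup_{|b-a|\le69/\tau}\Delta(b)+Ce(a).
\]

\emph{Step 3: recursion.} We have $1_{w\le a}\le\zeta(w)\le1_{w\le a+L/\tau}$, and $e(b)\le(1+|b-a|)e(a)$ for all $a,b$. Using Step 2 at $a$ and at $a-L/\tau$, and recalling that $\tau\ge1$, we get
\[
\Delta(a)\le\tfrac12\sup_{|b-a|\le133}\Delta(b)+Ce(a).
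\]
Since $\Delta\le1$, iteration gives $\Delta(a)\le Ce(a)\sum_{j\ge0}2^{-j}(1+133j)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:general} and~\ref{th:lasso}]
Put $f=\hmu(\mu+z)-\mu$ and $r=y-\hmu$, so that $z=r+f$. The map
\[
h(z)=(r-f)/\Lambda=(z-2f)/\Lambda
\]
is $1$-Lipschitz, and its Jacobian is the matrix $Q$ in \eqref{D}. We have $\Lambda\ip zh=\rss-\se$ and $4\,\rss=\|z+\Lambda h\|^2$. Hence
\begin{equation}\label{decomp}
\sure^*-\se=\Lambda X,\qquad \frac{V^*}{\Lambda^2}=U+\frac{2X}\Lambda,\qquad U=\|h\|^2+\frac{\|z\|^2}{\Lambda^2}+\Big(1-\frac1{\Lambda^2}\Big)n .
\end{equation}
Note that $\E U=v$ and that $U>0$ almost surely. If $V^*\le0$, then $X\le-\Lambda U/2<0$ and $T=-\infty$. On $(-\Lambda U/2,\infty)$, the function $t\mapsto t/\sqrt{U+2t/\Lambda}$ increases from $-\infty$ to $+\infty$. Solving a quadratic equation shows that, in all cases,
\[
T\le x\quad\Longleftrightarrow\quad X\le x^2/\Lambda+xN,\qquad N=\sqrt{U+x^2/\Lambda^2}.
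\]
The variable $N$ is the Euclidean norm of a vector formed by $h$, $z/\Lambda$ and a constant. It is therefore a $\sqrt2$-Lipschitz function of $z$. Thus $\var N\le2$ and $|\E N-\tau|\le\sqrt2+|x|$. Put
\[
G=-x(N-\E N),\qquad a=(x^2/\Lambda+x\,\E N)/\tau .
\]
Then $\{T\le x\}=\{X+G\le\tau a\}$, the function $G$ is $\kappa$-Lipschitz with $\kappa=\sqrt2|x|$, and
\[
|a-x|\le|x|(2|x|+\sqrt2)/\tau .
\]

We may assume $\tau\ge8$, since otherwise the bound $C/\tau$ is trivial. If $|x|\le\tau/8$, then $\kappa\le\tau$ and $|a-x|\le|x|/2$. So $e(a)\le C/\tau$, and
\[
|\Phi(a)-\Phi(x)|\le|a-x|e^{-x^2/8}\le C/\tau .
\]
Proposition~\ref{prop:be} gives $|\Pb(T\le x)-\Phi(x)|\le C/\tau$ on this range. For $|x|>\tau/8$, the same bound follows from monotonicity and $\Phi(-\tau/8)\le C/\tau$. Since $\tau\ge\sqrt n$, Theorem~\ref{th:general} is proved.

For the Lasso, $\Lambda=1$ by Lemma~\ref{lem:convex}, and $J$ is almost surely an orthogonal projector of rank $|I^*|$ by \cite[Theorem 1]{dossal}. Then $D=n-2|I^*|$, $\sure^*=\sure$ and $V^*=V$. This proves Theorem~\ref{th:lasso}.
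\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cp}]
The response depends only on $\Pi y$, which is independent of $\widehat\sigma^2$. Use the notation above inside the range of $A$, in dimension $\rho$. Then
\[
D=\rho-2|I^*|,\qquad C_p-\se=X-(\widehat\sigma^2-1)D .
\]
The Poincar\'e inequality gives $\var\ip zh\le2v$, so $\var D\le6v$. Let $d=\E D$ and $w=v+2d^2/\nu$. By Proposition~\ref{prop:be} with $G=0$ and by independence, $(X-(\widehat\sigma^2-1)d)/\sqrt w$ converges in law to $\mathcal N(0,1)$. The remaining term $(\widehat\sigma^2-1)(D-d)$ is $O_P(\sqrt{v/\nu})$.

By \eqref{decomp}, $4\|\Pi y-\hmu\|^2-2D=v+O_P(\sqrt v)$. Also $|D|\le\rho\le v$, and $(D^2-d^2)/\nu=O_P(w/\sqrt\nu)$. As $\widehat\sigma^2\to1$, we get $\widehat V/w\to1$ in probability. Slutsky's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:median}]
By \eqref{decomp}, $T$ is a nonincreasing function of $D$ for fixed $y$. So each of the events $T\ge\widetilde T$ and $T\le\widetilde T$ has conditional probability at least $1/2$ given $y$. Hence $\Pb(\widetilde T>x)\le2\Pb(T>x)$ and $\Pb(\widetilde T<-x)\le2\Pb(T<-x)$. Apply Theorem~\ref{th:general}.
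\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Write $s=e^{2\theta}$. The map
\[
F(z)=z\cosh\theta+h(z)\sinh\theta=s^{1/2}r+s^{-1/2}f
\]
is a bi-Lipschitz bijection of $\R^n$, because $|\tanh\theta|<1$. Its Jacobian determinant is $\E[s^{D/2}\mid z]$, and
\[
\|F(z)\|^2-\|z\|^2=(s-1)\rss+(s^{-1}-1)\se .
\]
Changing variables in the integral of the Gaussian density gives the identity. By Jensen's inequality, $\E[s^{D/2}\mid z]\ge s^{n/2-\tr J}$. Markov's inequality then gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
Let $k=|I^*|$, let $P=\partial f$ be the projector onto the span of the active columns, and put $P^\perp=\Id-P$. For $h=z-2f$, we have $\adj M=e^{\theta(n-2k-1)}P^\perp+e^{\theta(n-2k+1)}P$. Lemma~\ref{lem:piola} with $m=n-2j-1$ reads
\begin{equation}\label{levels}
\E\Big[1_{k=j}\big(\ip z{P^\perp u}-\tr(P^\perp\partial u)\big)+1_{k=j+1}\big(\ip z{Pu}-\tr(P\,\partial u)\big)\Big]=0 .
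\end{equation}
Take $u=g(\ip zf-j)f$ and sum over $j$. Since $Y=\ip zf-k$ and $\nabla\ip zf=f+Pz$, we obtain
\[
\E[Yg(Y)]=\E\Big[(k-\ip z{Pf})\big(g(Y+1)-g(Y)\big)+(\|Pf\|^2+\ip z{Pf})g'(Y+1)+\|P^\perp f\|^2g'(Y)\Big].
\]
Put $B=k+\|f\|^2$, which has mean $v_0$. The last identity gives $\E Y^2=v_0$ and
\begin{equation}\label{localkernel}
\big|\E[Yg(Y)]-\E[Bg'(Y)]\big|\le\E\big[(B+2\|Pz\|\|f\|)\,\omega(Y)\big].
\end{equation}

We may assume $v_0\ge1$. Let $\ell=\log(ep)$. For $I\subset\{1,\dots,p\}$, let $P_I$ project onto the span of the columns in $I$, and set
\[
\xi=\max_I\big(\|P_Iz\|-\sqrt{|I|}-\sqrt{2|I|\ell}\,\big)_+ .
\]
Gaussian concentration and a union bound give $\Pb(\xi>t)\le(1+e^{-\ell})^pe^{-t^2/2}\le2e^{-t^2/2}$. Hence $\E\xi^2\le4$. Since $\|Pz\|\le3\sqrt{k\ell}+\xi$, we have
\[
B+2\|Pz\|\|f\|\le5\sqrt\ell\,B+\xi^2 .
\]
The Poincar\'e inequality gives $\var\|f\|^2\le4v_0$ and $\var\ip zf\le\E\|f+Pz\|^2\le C\ell v_0$. As $B=\ip zf-Y+\|f\|^2$, it follows that $\E|B-v_0|\le C\sqrt{\ell v_0}$.

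Now use the test functions of Step 1 in the proof of Proposition~\ref{prop:be}, with $W=Y$, $v=v_0$ and $\tau=\sqrt{v_0}$. Let $\Delta^*$ be the Kolmogorov distance in the statement. By \eqref{steineq}, \eqref{localkernel} and the bounds $|g'|\le1/v_0$ and $\omega\le2/v_0$,
\[
|\E\zeta(Y/\tau)-\E\zeta(Z)|\le5\sqrt\ell\,v_0\,\E\omega(Y)+C\ell/\tau .
\]
Inequality \eqref{omega} holds for every $L\ge1$, and passing from $\zeta$ to indicators costs at most $L/\tau$. Therefore
\[
\Delta^*\le\frac{40\sqrt\ell}{L}\,\Delta^*+\frac{C\ell+L}{\tau}.
\]
The choice $L=80\sqrt\ell$ proves the theorem.
\end{proof}

\section{Discussion}\label{discussion}
For every design, the three numbers $\rss$, $|I^*|$ and $\sigma$ determine both an unbiased estimate of the risk of the Lasso and an asymptotically exact confidence interval for its realized error. The property behind this is that the Jacobian is a projector. It allows the jumps of the support size to be integrated by parts, as in \eqref{levels}. For other estimators, the randomized count plays the role of the support size, and Theorem~\ref{th:counter} shows that Stein's studentization cannot be used in general without modification.

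The results have limits. The noise is Gaussian, and its level is known except in Corollary~\ref{cor:cp}. We have not tried to make the constants small. The normal approximations concern a fixed $\lambda$. Minimizing SURE introduces a selection bias \cite{tr}, and after such tuning we only have the conservative bound of Proposition~\ref{prop:exact} on a grid. Finally, the penalty in Theorem~\ref{th:counter} is artificial. We do not know whether the group Lasso or the nuclear norm needs randomization for some design.

\begin{thebibliography}{99}
\bibitem{bz1} Bellec, P. C. and Zhang, C.-H. (2021). Second-order Stein: SURE for SURE and other applications in high-dimensional inference. Ann. Statist. 49, 1864--1903.
\bibitem{bz2} Bellec, P. C. and Zhang, C.-H. (2023). Debiasing convex regularized estimators and interval estimation in linear models. Ann. Statist. 51, 391--436.
\bibitem{bd} Beran, R. and D\"umbgen, L. (1998). Modulation of estimators and confidence sets. Ann. Statist. 26, 1826--1856.
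\bibitem{bolthausen} Bolthausen, E. (1984). An estimate of the remainder in a combinatorial central limit theorem. Z. Wahrsch. Verw. Gebiete 66, 379--386.
\bibitem{chatterjee} Chatterjee, S. (2009). Fluctuations of eigenvalues and second order Poincar\'e inequalities. Probab. Theory Related Fields 143, 1--40.
\bibitem{cgs} Chen, L. H. Y., Goldstein, L. and Shao, Q.-M. (2011). Normal Approximation by Stein's Method. Springer.
\bibitem{dacorogna} Dacorogna, B. (2008). Direct Methods in the Calculus of Variations, 2nd ed. Springer.
\bibitem{dossal} Dossal, C., Kachour, M., Fadili, M. J., Peyr\'e, G. and Chesneau, C. (2013). The degrees of freedom of the Lasso for general design matrix. Statist. Sinica 23, 809--828. arXiv:1111.1162.
\bibitem{evans} Evans, L. C. (2010). Partial Differential Equations, 2nd ed. American Mathematical Society.
\bibitem{gw} Genovese, C. R. and Wasserman, L. (2005). Confidence sets for nonparametric wavelet regression. Ann. Statist. 33, 698--729.
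\bibitem{gnp} Goldstein, L., Nourdin, I. and Peccati, G. (2017). Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. Ann. Appl. Probab. 27, 1--47.
\bibitem{hkpv} Hough, J. B., Krishnapur, M., Peres, Y. and Vir\'ag, B. (2006). Determinantal processes and independence. Probab. Surv. 3, 206--229.
\bibitem{js} Jogdeo, K. and Samuels, S. M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. Ann. Math. Statist. 39, 1191--1195.
\bibitem{kabluchko} Kabluchko, Z. (2026). Central limit theorems for conic intrinsic volumes and Wiener chaos analysis of convex cones. arXiv:2611.39126.
\bibitem{li} Li, K.-C. (1989). Honest confidence regions for nonparametric regression. Ann. Statist. 17, 1001--1008.
\bibitem{mt} McCoy, M. B. and Tropp, J. A. (2014). From Steiner formulas for cones to concentration of intrinsic volumes. Discrete Comput. Geom. 51, 926--963.
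\bibitem{mm} Miolane, L. and Montanari, A. (2021). The distribution of the Lasso: uniform control over sparse balls and adaptive parameter tuning. Ann. Statist. 49, 2313--2335.
\bibitem{np} Nourdin, I. and Peccati, G. (2009). Stein's method on Wiener chaos. Probab. Theory Related Fields 145, 75--118.
\bibitem{rv} Robins, J. and van der Vaart, A. (2006). Adaptive nonparametric confidence sets. Ann. Statist. 34, 229--253.
\bibitem{stein} Stein, C. (1981). Estimation of the mean of a multivariate normal distribution. Ann. Statist. 9, 1135--1151.
\bibitem{tr} Tibshirani, R. J. and Rosset, S. (2019). Excess optimism: how biased is the apparent error of an estimator tuned by SURE? J. Amer. Statist. Assoc. 114, 697--712.
\bibitem{tt} Tibshirani, R. J. and Taylor, J. (2012). Degrees of freedom in lasso problems. Ann. Statist. 40, 1198--1232.
\bibitem{uz} \"Ust\"unel, A. S. and Zakai, M. (2000). Transformation of Measure on Wiener Space. Springer.
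\bibitem{zou} Zou, H., Hastie, T. and Tibshirani, R. (2007). On the ``degrees of freedom'' of the Lasso. Ann. Statist. 35, 2173--2192.
\end{thebibliography}
\end{document}
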